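\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\phi}{\varphi}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\state}[2]{\bigskip\noindent\textbf{#1:} \textsl{#2}\medskip}
\newcommand{\pf}[1]{\medskip\textsc{#1:}}

\title{\sffamily\bfseries\Large Sums of Toeplitz Products that Commute\\
with an Analytic Toeplitz Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textit{Abstract}. On the Bergman space of any bounded plane domain, a finite sum of finite products of Toeplitz operators that commutes with a nonconstant analytic Toeplitz operator is itself an analytic Toeplitz operator. This answers a question of Axler, \v{C}u\v{c}kovi\'{c}, and Rao.
\end{quote}

Fix a bounded domain $\Omega\subset\mathbf{C}$, with area measure $dA$. Write $L_a^2$ for the Bergman space of analytic functions in $L^2=L^2(\Omega,dA)$, and $P$ for the orthogonal projection onto it. Each bounded measurable $\psi$ defines a Toeplitz operator $T_\psi f=P(\psi f)$ on $L_a^2$, called analytic when $\psi$ is analytic. Let $\CT$ be the algebra generated by all the $T_\psi$, so that its elements are the finite sums of finite products of Toeplitz operators. Throughout, $\phi$ is a nonconstant bounded analytic function on $\Omega$.

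Which elements of $\CT$ commute with $T_\phi$? For a single Toeplitz operator the answer is known:

\begin{itemize}
\item If $T_\psi$ commutes with $T_\phi$, then $\psi$ is analytic (Axler, \v{C}u\v{c}kovi\'{c}, and Rao \cite{ACR}).
\end{itemize}
See \cite{ST} for a version in several variables. The first open problem in \cite{ACR} asks whether the same holds throughout the algebra generated by the Toeplitz operators. Earlier work on it mostly concerns an operator $S$ in the norm closure $\overline{\CT}$ that commutes with $T_\phi$:

\begin{itemize}
\item On the disk, $S$ is an analytic Toeplitz operator if $\phi=z^n$ (\v{C}u\v{c}kovi\'{c} \cite{Cuc}) or if $\phi$ is a polynomial (Tikaradze \cite{Ti1}).
\item The same is true if $\Omega$ is smoothly bounded and $\phi$ is analytic on a neighborhood of $\bar\Omega$ (Tikaradze \cite{Ti2}, who also treats strongly pseudoconvex domains).
\item For general $\phi$ it is false (Tikaradze \cite{Ti1}, using an example of Cowen \cite{Co2}).
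\end{itemize}
One form of the example takes $\Omega=\{|w-1|<1\}$, $\phi(w)=w^{2\pi i/\log 2}$, and $Sf(w)=wf(w/2)$. This $S$ commutes with $T_\phi$, and it lies in $\overline{\CT}$ because it is compact. The note \cite{Ti1} also considers the subalgebra of $\CT$ generated by symbols whose angular Fourier series terminate on one side.

We show that in $\CT$ itself no restriction on the domain or on the symbols is needed.

\state{Theorem}{If $S\in\CT$ commutes with $T_\phi$, then $S=T_h$ for some bounded analytic function $h$ on $\Omega$. If $\phi$ extends continuously to $\bar\Omega$, then the same holds for every $S\in\overline{\CT}$.}

The theorem of \cite{ACR} is the case $S=T_\psi$, because $T_\psi=T_h$ forces $\psi-h$ to annihilate all polynomials in $w,\bar w$. The example above shows that the first assertion does not extend to $\overline{\CT}$, and that the second can fail when $\phi$ has one point of discontinuity.

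As in \cite{Cuc}, we study the commutator of $S$ with multiplication by the coordinate $w$. As in Thomson \cite{Tho} and Cowen \cite{Co1}, we describe it through the fibers of $\phi$. If it is nonzero, it produces an infinite chain of points in one fiber. A singular value estimate then forces a nonpositive logarithmic energy to tend to $+\infty$ along the chain.

We normalize $\|\phi\|_\infty\le 1/2$. Let $G$ be the Green function of $\Omega$, extended by $0$ off $\Omega$, and let $\omega_b$ be harmonic measure at $b$. The proof uses the following results:

\begin{itemize}
\item There is a constant $C$, depending only on $\Omega$, such that whenever $s$ is subharmonic on $\Omega$ and $s(a)>-\infty$, some analytic $f$ satisfies $f(a)=e^{s(a)}$ and $\int_\Omega|f|^2e^{-2s}\,dA\le C$ (Ohsawa and Takegoshi \cite{OT}).
\item If $\Phi$ is bounded, analytic, and nonconstant on the unit disk, then for $\lambda$ outside a set of logarithmic capacity zero,
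$\int\log|\Phi(re^{it})-\lambda|\,dt\to\int\log|\Phi(e^{it})-\lambda|\,dt$ as $r\to1$ (Rudin \cite{Rud}).
\item For $b\in\Omega$ and almost every $w\in\mathbf{C}$,
\begin{equation}\label{green}
G(b,w)=\int\log|w-\zeta|\,d\omega_b(\zeta)-\log|w-b|,
\end{equation}
and for $\lambda\in\phi(\Omega)$ and $w\in\Omega$ we have Lindel\"of's inequality
\begin{equation}\label{lind}
\sum_{\phi(b)=\lambda}G(b,w)\le-\log|\phi(w)-\lambda|
\end{equation}
(classical; see \cite{Ran} and \cite{SaT} for the potential theory used here).
\end{itemize}
The functions $G(b,\cdot)$ are bounded in $L^2$ by (\ref{green}). Hence (\ref{lind}) gives
\begin{equation}\label{small}
\int_\Omega G(a_j,w)\,dA(w)\to0
\quad\text{for distinct points $a_1,a_2,\dots$ in one fiber of $\phi$.}
\end{equation}

We also use the Sobolev space $H_0^1=H_0^1(\Omega)$, whose elements are extended by $0$. On it $\|\partial\rho\|=\|\bar\partial\rho\|=\frac12\|\nabla\rho\|$, and Weyl's lemma gives $L^2\ominus L_a^2=\partial H_0^1$. Multiplication by $\phi$ preserves $H_0^1$, because $\bar\partial(\phi\rho)=\phi\bar\partial\rho$ for test functions. Since $\phi'\rho=\partial(\phi\rho)-\phi\partial\rho$, it follows that
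\begin{equation}\label{hardy}
\|\phi'\rho\|\le\|\partial\rho\|\qquad(\rho\in H_0^1).
\end{equation}

Let $\CC$ be the algebra of bounded operators on $L_a^2$ that commute with $T_\phi$. For $a\in\Omega$ let $q_a(w)=(\phi(w)-\phi(a))/(w-a)$, a bounded analytic function. For $X\in\CC$ and $\phi(z)=\phi(a)$ put
\[
X[z,a]=(Xq_a)(z),
\]
and call $a$ an \emph{$X$-successor} of $z$ if this number is nonzero. If $f\in L_a^2$, then $q_af-f(a)q_a\in(\phi-\phi(z))L_a^2$. Therefore, for $X,Y\in\CC$ and $z,a,b$ in one fiber,
\begin{equation}\label{coef}
X(q_af)(z)=X[z,a]f(a),\qquad (XT_{q_a}Y)[z,b]=X[z,a]\,Y[a,b].
\end{equation}

\state{Lemma 1}{Let $X\in\CC$.
\begin{itemize}
\item[(a)] If $X$ is compact, then a sequence in which each point is an $X$-successor of the preceding one has no repetitions.
\item[(b)] If $X\ne0$, then almost every point of $\Omega$ has an $X$-successor.
\item[(c)] Let $O$ be a component of $\phi^{-1}(D)$, where $D$ is an open disk. If some point of $O$ has an $X$-successor in $O$, then almost every point of $O$ does.
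\end{itemize}}

\pf{Proof} By (\ref{coef}), a repetition would give a compact $Y\in\CC$ and a point $z$ with $Y[z,z]\ne0$. Again by (\ref{coef}), the reproducing kernel at $z$ is then an eigenvector of $(YT_{q_z})^*$ with nonzero eigenvalue. So the compact operator $YT_{q_z}$ has a nonzero finite-dimensional eigenspace, which is invariant under $T_\phi$. As $T_\phi$ has no eigenvectors, (a) follows.

Write $Xf(z)=\int fg_z\,dA$ with $\overline{g_z}\in L_a^2$; the map $z\mapsto g_z$ is analytic. The function $(\phi-\phi(z))g_z$ annihilates $L_a^2$, so it equals $\bar\partial\rho_z$ for a unique $\rho_z\in H_0^1$, which also depends analytically on $z$. The Cauchy--Green formula
\[
\pi\rho_z(a)=-\int\frac{\bar\partial\rho_z(w)}{w-a}\,dA(w)
\]
shows that $\rho_z(a)$ is continuous in $a\in\Omega$ and analytic in $z$. It also shows that $X[z,a]=-\pi\rho_z(a)$ when $\phi(a)=\phi(z)$.

If $f\in L_a^2$ and $\rho\in H_0^1$, then for almost every $\lambda$,
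\begin{equation}\label{res}
\int\frac{f\,\bar\partial\rho}{\phi-\lambda}\,dA=-\pi\sum_{\phi(a)=\lambda}\frac{f(a)\rho(a)}{\phi'(a)}.
\end{equation}
For test functions $\rho$ this is again the Cauchy--Green formula. To pass to the limit, insert absolute values under the integral and the sum, and integrate over $|\lambda|<1$. Each side is then at most $C\|f\|\|\partial\rho\|$; on the right this follows from a change of variables and (\ref{hardy}).

Now let $\chi=1$, or let $\chi=1_O\cdot(\chi_0\circ\phi)$ with $\chi_0\in C_c^\infty(D)$. By (\ref{hardy}), $\chi$ is a multiplier of $H_0^1$. Expand $\chi\rho_z$ locally in a power series in $z$ and apply (\ref{res}) to its coefficients. The bounds just given justify summing the series for almost every $\lambda$. Thus (\ref{res}) holds for $\rho=\chi\rho_z$ outside a null set of $\lambda$ that does not depend on $z$. Preimages of null sets under $\phi$ are null, so for almost every $z$,
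\[
F(z):=\int\frac{f\,\bar\partial(\chi\rho_z)}{\phi-\phi(z)}\,dA=\sum_{\phi(a)=\phi(z)}\chi(a)X[z,a]\frac{f(a)}{\phi'(a)}.
\]
When $\chi=1$ we have $F=Xf$, which proves (b).

For (c), suppose $X[z_1,a_1]\ne0$ with $z_1,a_1\in O$. Take $f=q_{a_1}$, and take $\chi_0=1$ on a disk $D'\Subset D$ containing $\phi(z_1)$. Then
\[
F(z)=\int f\chi g_z\,dA+\int\frac{f\rho_z\,\bar\partial\chi}{\phi-\phi(z)}\,dA
\]
is analytic on $\phi^{-1}(D')$, and $F(z_1)=-\pi\rho_{z_1}(a_1)\ne0$ by the Cauchy--Green formula. So $F\ne0$ almost everywhere on the component of $\phi^{-1}(D')$ containing $z_1$. These components exhaust $O$ as $D'$ increases to $D$, proving (c).

\bigskip

Next we define the energy. Let $p_a$ be a universal covering map from the unit disk onto $\Omega$ with $p_a(0)=a$. Let $\mu_{a,r}$ be the distribution of $\phi\circ p_a$ on the circle of radius $r$, and let $\mu_a$ be the distribution of its boundary values. Put
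\[
E(\mu,\nu)=\iint\log|\lambda-\lambda'|\,d\mu(\lambda)\,d\nu(\lambda'),\qquad I(a)=E(\mu_a,\mu_a).
\]
For continuous $h$, the function $a\mapsto\int h\,d\mu_a$ is harmonic, since it lifts to a Poisson integral. For $h$ subharmonic on $\mathbf{C}$, the integral $\int h\,d\mu_{a,r}$ increases with $r$ and lies between $h(\phi(a))$ and $\int h\,d\mu_a$. Hence $E(\mu_{a,r},\mu_{a,r'})$ is finite, increases in $r$ and $r'$, and is at most $I(a)$. In particular $\mu_{a,r}$ and $\mu_a$ have finite energy, so they vanish on sets of capacity zero. Applying Rudin's theorem in each variable, we get
\begin{equation}\label{energy}
-\infty<I(a)=\lim_{r\to1}E(\mu_{a,r},\mu_{a,r})\le0.
\end{equation}

Write $s_1(Y)\ge s_2(Y)\ge\cdots$ for the singular values (approximation numbers) of an operator $Y$. The next lemma compares determinants with energies, in the spirit of weighted transfinite diameter \cite{SaT}.

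\state{Lemma 2}{Suppose $X\in\CC$ and $X[z,a]\ne0$. Then $I(a)\ge I(z)$. Suppose also that $U,V$ are Borel sets with $s_j(1_UXP1_V)=O(e^{-\kappa j})$, where $\kappa>0$, and that $u,v$ are nonpositive subharmonic functions on $\Omega$ with
\[
u\le-1\text{ off }U,\qquad v\le-1\text{ off }V,\qquad u(z)+v(a)\ge-\tfrac12.
\]
Then $I(a)\ge I(z)+\kappa/4$.}

\pf{Proof} We prove both assertions together; for the first take $\kappa=0$, $u=v=0$, and $U=V=\Omega$. Let $m$ be a positive integer and $n=\kappa m/2$. Constants $C$ below do not depend on $m$. The operator $Y=e^{nu}XPe^{nv}$ on $L^2$ differs from $e^{nu}1_UXP1_Ve^{nv}$ by at most $2\|X\|e^{-n}$ in norm. Thus $s_j(Y)\le Ce^{-\min(\kappa j,n)}$, and
\begin{equation}\label{upper}
\prod_{j=1}^m s_j(Y)^2\le C^me^{-3\kappa m^2/4}.
\end{equation}

Fix $\epsilon>0$ and put
\[
L(w,w')=\iint\tfrac12\log(|\lambda-\lambda'|^2+\epsilon)\,d\mu_w(\lambda)\,d\mu_{w'}(\lambda').
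\]
This function is bounded, harmonic in each variable, and at least $\log|\phi(w)-\phi(w')|$. Gaussian kernels are positive definite, and $\log x=\int_0^\infty(e^{-t}-e^{-tx})\,dt/t$. So the kernel $\log(|\lambda-\lambda'|^2+\epsilon)$ is negative semidefinite on measures of total mass zero. Apply this to $\sum_{i=1}^m\mu_{w_i}-m\mu_a$ to obtain
\begin{equation}\label{vand}
\prod_{i\ne j}|\phi(w_i)-\phi(w_j)|\le C^m\exp\Bigl(2m\sum_iL(w_i,a)-m^2L(a,a)\Bigr).
\end{equation}

Let $f$ be given by the Ohsawa--Takegoshi theorem for $s=nv-mL(\cdot,a)$. Then $f\in L_a^2$, as $s$ is bounded above. Put $h_j=e^{-nv}q_af\phi^{j-1}$ for $1\le j\le m$. Vandermonde's formula and (\ref{vand}) give
\begin{equation}\label{input}
\int_{\Omega^m}|\det h_j(w_i)|^2\le C^me^{-m^2L(a,a)}.
\end{equation}
On the other hand $Yh_j=e^{nu}F\phi^{j-1}$, where $F=X(q_af)$, and (\ref{coef}) gives $F(z)=X[z,a]e^{nv(a)-mL(a,a)}$.

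Fix $0<r<r'<1$, and let $\sigma$ be the image under $p_z$ of normalized area measure on the annulus with these radii. Then $\sigma$ has bounded density, and $\int h\,d\sigma\ge h(z)$ for every subharmonic $h$ on $\Omega$. Moreover, the energy of $\phi_*\sigma$ is at least $E_r:=E(\mu_{z,r},\mu_{z,r})$. Jensen's inequality for $\sigma^m$ therefore yields
\begin{align*}
\int_{\Omega^m}|\det (Yh_j)(w_i)|^2
&\ge C^{-m}\exp\bigl(2m(nu(z)+\log|F(z)|)+m(m-1)E_r\bigr)\\
&\ge C^{-m}\exp\bigl(m^2(E_r-2L(a,a)-\kappa/2)\bigr).
\end{align*}
The $m$th exterior power of $Y$ has norm at most $s_1(Y)\cdots s_m(Y)$. So the left side is at most the product of the bounds in (\ref{upper}) and (\ref{input}). Letting $m\to\infty$ gives $L(a,a)\ge E_r+\kappa/4$. Now let $\epsilon\to0$ and $r\to1$, using (\ref{energy}), to finish the proof.

\bigskip

The following estimate is where finiteness of the sums and products is used. If $X\in\CT$, then $XP$ is a sum of operators $P\psi_1P\cdots\psi_lP$. Say that $X$ has \emph{length at most $N$} if $P$ occurs at most $N$ times altogether in some such expression. Let $B(c,r)$ denote the open disk with center $c$ and radius $r$. The trace argument in the proof is adapted from Li and Wang \cite{LW}.

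\state{Lemma 3}{Let $X\in\CT$ have length at most $N$, and let $0<r<R$. Let $U,V$ be the sets $B(c,r)$ and $\mathbf{C}\setminus B(c,R)$, in either order. Then $s_j(1_UXP1_V)=O(e^{-\kappa j})$ with $\kappa=\log(R/r)/(8N^2)$.}

\pf{Proof} Taking adjoints, we may assume $U=B(c,r)$. Write $B_t=B(c,t)$. We first show that
\begin{equation}\label{proj}
s_k(1_UP1_V)\le\sqrt2\,(r/R)^{(k-1)/8}.
\end{equation}
Let $\mathcal F\subset L^2$ be a $k$-dimensional space of functions vanishing on $B_R$, on which $\|1_UPF\|\ge\theta\|F\|$ with $\theta>0$. By the minimax principle it suffices to bound $\theta$. For $F\in\mathcal F$ write $F-PF=\partial\rho$ with $\rho\in H_0^1$, and define Hermitian forms on $\mathcal F$ by $Q_t(F)=\int_{B_t}|\nabla\rho|^2\,dA$. Then $Q_r(F)\ge2\theta^2\|F\|^2$ and $Q_R(F)\le4\|F\|^2$.

If $\chi$ is a real Lipschitz function supported in $B_R$, then
\[
\int\nabla\rho\cdot\nabla(\chi\bar\rho)\,dA=4\langle F-PF,\partial(\chi\rho)\rangle=0.
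\]
Let $\chi$ approach $1_{B_t}$. For almost every $t\in(r,R)$ and all $F\in\mathcal F$, we obtain
\[
Q_t(F)=\int_{\partial B_t}\bar\rho\,\frac{\partial\rho}{\partial n}\,ds,\qquad Q_t'(F)=\int_{\partial B_t}|\nabla\rho|^2\,ds.
\]
Suppose the $2l-1$ Fourier coefficients of $\rho|_{\partial B_t}$ with index in $(-l,l)$ vanish. Then Parseval's identity and the Cauchy--Schwarz inequality give $Q_t(F)\le(t/l)Q_t'(F)$. Hence the $j$th smallest eigenvalue of $Q_t'$ relative to $Q_t$ is at least $(j-1)/(2t)$. Summing over $j$ gives
\[
\frac{d}{dt}\log\det Q_t\ge\frac{k(k-1)}{4t}.
\]
Thus $(R/r)^{k(k-1)/4}\le(2/\theta^2)^k$, which proves (\ref{proj}).

Now consider a product containing $l\le N$ copies of $P$. Choose radii $r=r_0<\dots<r_l=R$ in geometric progression, and let $e_i=1_{B_{r_i}}$. Each $e_i$ commutes with multiplication operators. Use the identity $e_{i-1}P=e_{i-1}Pe_i+e_{i-1}P(1-e_i)$ from left to right, and note that $e_l1_V=0$. This writes the product, compressed by $1_U$ and $1_V$, as a sum of $l$ operators, each having a factor $e_{i-1}P(1-e_i)$. So $1_UXP1_V$ is a sum of at most $N$ such operators, and (\ref{proj}) gives $s_{Nk+1}(1_UXP1_V)\le C(r/R)^{k/(8N)}$. The lemma follows.

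\bigskip

To combine Lemmas 2 and 3 we need subharmonic functions. Fix $\eta\in C_c^\infty(B(0,2))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,1)$. Given a center $c$ and $t>0$, put $\eta_t(w)=\eta((w-c)/t)$ and
\[
\gamma_t(b)=\frac1{2\pi}\int G(b,w)|\Delta\eta_t(w)|\,dA(w),\qquad
\alpha_t=\eta_t-1-\gamma_t,\qquad\beta_t=-\eta_t-\gamma_t.
\]
Since $\Delta\gamma_t=-|\Delta\eta_t|$ on $\Omega$, both $\alpha_t$ and $\beta_t$ are nonpositive and subharmonic there. We have $\alpha_t\le-1$ off $B(c,2t)$ and $\alpha_t=-\gamma_t$ on the closure of $B(c,t)$. Likewise $\beta_t\le-1$ on $B(c,t)$ and $\beta_t=-\gamma_t$ off $B(c,2t)$. Finally, $\gamma_t(b)$ is at most an absolute constant times the mean of $G(b,\cdot)$ over $B(c,2t)$.

\state{Lemma 4}{If $X\in\CT\cap\CC$, then each $z\in\Omega$ has only finitely many $X$-successors.}

\pf{Proof} Otherwise $z$ has distinct successors $a_j$ converging to some $c\in\partial\Omega$. Choose $\delta>0$ so small that $u(w)=\delta\log(|w-c|/\operatorname{diam}\Omega)$ satisfies $u(z)\ge-1/4$. Choose $R$ so that $u\le-1$ on $B(c,R)$. If $t<R/2$, then (\ref{small}) shows that $v=\alpha_t$ satisfies $v(a_j)\ge-1/4$ for large $j$. Apply Lemmas 2 and 3 with $U=\mathbf{C}\setminus B(c,R)$ and $V=B(c,2t)$. If $X$ has length at most $N$, they give
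\[
0\ge I(a_j)\ge I(z)+\frac{\log(R/2t)}{32N^2}.
\]
This is false for small $t$, which proves the lemma.

\state{Lemma 5}{Let $D\subset\phi(\Omega)$ be an open disk with center $\lambda$. There is an integer $k$ with the following property. If $b_1,\dots,b_k\in\phi^{-1}(\lambda)$ lie in distinct components of $\phi^{-1}(D)$, then there are a center $c$, a radius $t$, and indices $i\ne j$ such that $\alpha_t(b_i)\ge-1/4$ and $\beta_{4t}(b_j)\ge-1/4$.}

\pf{Proof} Let $D$ have radius $e^{-M}$, and put $g_i=G(b_i,\cdot)$. By (\ref{lind}), $\sum g_i\le M$ off $\phi^{-1}(D)$. On a component $O$ of $\phi^{-1}(D)$, the sum of those $g_i$ with $b_i\notin O$ is bounded and harmonic. It is at most $M$ on $\Omega\cap\partial O$, and it tends to $0$ on $\partial\Omega$ outside a set of capacity zero. By the maximum principle it is at most $M$ on $O$. Hence everywhere
\begin{equation}\label{overlap}
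\sum_i g_i\le M+\max_i g_i.
\end{equation}

Take $k>1000$. Let $c$ and $t$ be the center and radius of a smallest closed disk containing at least $k/1000$ of the points. The disk $B(c,8t)$ is covered by $256$ squares of side $t$, each lying in a disk of radius less than $t$. So at least $k/2$ of the points lie outside $B(c,8t)$.

Let $m_i$ be the mean of $g_i$ over $B(c,8t)$. The mean square oscillation of $w\mapsto\log|w-\zeta|$ over any disk is bounded by an absolute constant. By (\ref{green}), the same is true of each $g_i$. Now
\[
\max_i g_i\le\max_i m_i+\Bigl(\sum_i|g_i-m_i|^2\Bigr)^{1/2},
\]
so averaging (\ref{overlap}) gives $\sum m_i-\max m_i\le M+C\sqrt k$ with $C$ absolute. Thus the points with $|b_i-c|\le t$, and also those with $|b_i-c|\ge8t$, include one for which
\[
m_i\le\frac{M+C\sqrt k}{k/1000-1}.
\]
Both $\gamma_t(b_i)$ and $\gamma_{4t}(b_i)$ are at most an absolute constant times $m_i$. Hence every sufficiently large $k$ works.

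\bigskip

\pf{Proof of Theorem} Let $S\in\overline{\CT}\cap\CC$, and put $K=ST_w-T_wS\in\CC$. We claim that $K$ is compact. By the product rule for commutators, it is enough to check this for an arbitrary Toeplitz operator $T_\psi$ in place of $S$. Write $\psi f-T_\psi f=\partial\rho$ with $\rho\in H_0^1$. Then
\[
(T_\psi T_w-T_wT_\psi)f=P(w\,\partial\rho)=-P\rho,
\]
and the inclusion $H_0^1\to L^2$ is compact. This proves the claim.

If $K=0$, then $S((w-z)g)$ vanishes at $z$ for every $g\in L_a^2$. Thus $Sf=hf$ with $h=S1$, and $h$ is bounded because $S$ is. So we assume $K\ne0$ and seek a contradiction.

The map $\phi$ sends null sets to null sets. By Lemma 1(b) we can choose $z_0$ such that $\phi'(z_0)\ne0$ and every point in the fiber over $\lambda=\phi(z_0)$ has a $K$-successor. Choose $z_1,z_2,\dots$ with $K[z_j,z_{j+1}]\ne0$ for all $j\ge0$. These points are distinct by Lemma 1(a), and Lemma 2 gives
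\begin{equation}\label{chain}
-\infty<I(z_0)\le I(z_1)\le I(z_2)\le\dots\le0.
\end{equation}

Suppose first that $\phi$ extends continuously to $\bar\Omega$. The Littlewood--Paley identity and (\ref{small}) give
\[
\frac1{2\pi}\int_0^{2\pi}|p_{z_j}(e^{it})-z_j|^2\,dt=\frac2\pi\int_\Omega G(z_j,w)\,dA(w)\to0.
\]
By uniform continuity of $\phi$, the measures $\mu_{z_j}$ converge weakly to the point mass at $\lambda$. Hence $I(z_j)\to-\infty$, contradicting (\ref{chain}). This proves the second assertion.

Now let $\phi$ be arbitrary and $S\in\CT$, so that $K\in\CT$. For $i<j$ put
\[
K_{ij}=KT_{q_{z_{i+1}}}KT_{q_{z_{i+2}}}\cdots T_{q_{z_{j-1}}}K,
\]
with $j-i$ factors $K$. This is a compact element of $\CT\cap\CC$, and $K_{ij}[z_i,z_j]\ne0$ by (\ref{coef}). Let $D$ be a disk centered at $\lambda$ on which $\phi$ has an analytic right inverse $\iota$ with $\iota(\lambda)=z_0$.

We show that $z_1,z_2,\dots$ lie in distinct components of $\phi^{-1}(D)$. Suppose that $z_i$ and $z_j$ lie in one component $O$, where $1\le i<j$. The function
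\[
a\mapsto K_{0i}[\iota(\phi(a)),a]=(K_{0i}q_a)(\iota(\phi(a)))
\]
is analytic on $O$ and nonzero at $z_i$. So for all but countably many $\lambda'\in\phi(O)$, the set $O\cap\phi^{-1}(\lambda')$ consists of $K_{0i}$-successors of $\iota(\lambda')$. By Lemma 4 this set is finite. On the other hand, apply Lemma 1(c) to $K_{ij}$. For almost every $\lambda'\in\phi(O)$, each point of $O\cap\phi^{-1}(\lambda')$ has a $K_{ij}$-successor in that same set, which is then infinite by Lemma 1(a). This contradiction shows that the components are distinct.

Let $k$ be given by Lemma 5. There is an $N$ such that every $K_{ij}$ with $j-i<k$ has length at most $N$. Among any $k$ consecutive terms of $z_1,z_2,\dots$, Lemma 5 selects two, say $z_i$ and $z_j$ with $i<j$. Apply Lemmas 2 and 3 to $K_{ij}$, using the sets $B(c,2t)$ and $\mathbf{C}\setminus B(c,4t)$ and the functions $\alpha_t$ and $\beta_{4t}$, in the appropriate order. They give
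\[
I(z_j)\ge I(z_i)+\frac{\log2}{32N^2}.
\]
Thus the increasing sequence $I(z_j)$ gains a fixed positive amount in every $k$ steps. This contradicts (\ref{chain}) and finishes the proof.

\section*{Open Problems}
\begin{itemize}
\item For exactly which $\phi$ does the conclusion hold on all of $\overline{\CT}$? The proof shows that it is enough to have $I(a_j)\to-\infty$ along every sequence of distinct points in a fiber.
\item Let $\phi_1,\dots,\phi_n$ be bounded analytic functions on the ball in $\mathbf{C}^n$ whose Jacobian is not identically zero. If a finite sum of finite Toeplitz products commutes with each $T_{\phi_j}$, must it be an analytic Toeplitz operator?
\end{itemize}

\end{document}
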